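\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmf}{\mathrm{f}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Pseudo-Frobenius numbers and defining ideals by descent]{Pseudo-Frobenius numbers and determinantal defining ideals: a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given for the theorem of Goto, Kien, Matsuoka, and Truong on the defining ideal of an $n$-generated numerical semigroup $H$ having a pseudo-Frobenius number $\alpha$ with $(n-1)\alpha\notin H$. A descent on the degree takes the place of free resolutions, duality, and Gr\"obner bases.
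\end{abstract}

\maketitle

\section{Introduction}

The equations of a monomial curve are easy to describe in embedding dimension three. J. Herzog \cite{H} proved that they either form a complete intersection or are the maximal minors of a $2\times 3$ matrix. In embedding dimension four, H. Bresinsky \cite{B} and J. Komeda \cite{K} treated the symmetric and the pseudo-symmetric semigroups, respectively. For arbitrary embedding dimension, S. Goto, D. V. Kien, N. Matsuoka, and H. L. Truong \cite{GKMT} found that a condition on a single pseudo-Frobenius number forces a determinantal presentation. This article gives a short proof of their theorem.

We first fix notation. Let $H=\langle a_1,\ldots,a_n\rangle$ be a numerical semigroup with minimal generators $a_1,\ldots,a_n$, where $n\ge 3$, and put $M=H\setminus\{0\}$. Indices are read modulo $n$. We write $\rmf(H)$ for the largest integer outside $H$, and
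$$\PF(H)=\{\beta\in\ZZ\setminus H\mid \beta+M\subseteq H\}$$
for the set of pseudo-Frobenius numbers. Fix a field $k$, let $R=k[H]\subseteq k[t]$, and grade $S=k[x_1,\ldots,x_n]$ by $\deg x_i=a_i$. Put $S_+=(x_1,\ldots,x_n)$. The defining ideal $I$ of $R$ is the kernel of the $k$-algebra map $\varphi:S\to R$ sending $x_i$ to $t^{a_i}$. Since $\varphi(u)=t^{\deg u}$ for each monomial $u$, the ideal $I$ is nonzero, graded, and spanned over $k$ by the differences of distinct monomials of equal degree. Finally, $\rmI_2(A)$ is the ideal of $2\times2$ minors of a matrix $A$.

\begin{prob}
How can generators of $I$ be read off from $\PF(H)$?
\end{prob}

The answer with which we are concerned is the following.

\begin{thm}[{\cite[Theorem 1.2]{GKMT}}]\label{main}
For $H$ as above, these three conditions are equivalent.
\begin{enumerate}[{\rm (1)}]
\item There are homogeneous $f_1,\ldots,f_n\in S_+$ with
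$I=\rmI_2\begin{pmatrix} f_1&f_2&\cdots&f_n\\ x_1&x_2&\cdots&x_n\end{pmatrix}$.
\item The generators of $H$ can be numbered so that, with integers $\ell_1,\ldots,\ell_n>0$,
$$I=\rmI_2\begin{pmatrix} x_2^{\ell_2}&x_3^{\ell_3}&\cdots&x_n^{\ell_n}&x_1^{\ell_1}\\ x_1&x_2&\cdots&x_{n-1}&x_n\end{pmatrix}.$$
\item Some $\alpha\in\PF(H)$ satisfies $(n-1)\alpha\notin H$.
\end{enumerate}
If they hold, then any $f_i$, $\ell_i$, and $\alpha$ as above have the following properties.
\begin{enumerate}[{\rm (a)}]
\item $\ell_i=\min\{\ell>0\mid \ell a_i\in H_i\}-1$ for every $i$, where $H_i=\langle a_j\mid j\ne i\rangle$.
\item $\alpha=\deg f_i-a_i$ for every $i$.
\item $\PF(H)=\{\alpha,2\alpha,\ldots,(n-1)\alpha\}$.
\item $H$ is almost symmetric, and $R$ is an almost Gorenstein graded ring.
\end{enumerate}
\end{thm}

The proof in \cite{GKMT} finds the matrix in (2) by induction on $n$, starting from the known case $n=3$ and using the RF-matrices of A. Moscariello \cite{M}. It then shows that the minors generate $I$ by comparing the duals of two graded free resolutions, one of which is an Eagon--Northcott complex. That complex also gives $(1)\Rightarrow(3)$.

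Later work treats the more general situation in which $\PF(H)$ is an arithmetic progression of length $n-1$; see \cite{KM, Ki, KoM, MT}. Closest to us is Kien \cite[Theorem 3.7]{Ki}, who finds the matrix by a short argument on directed cycles, which we adopt. To prove that its minors generate $I$, he again uses the Eagon--Northcott complex and canonical modules. S. Murai and K. Takahashi \cite[Theorem 1.2]{MT} carry out this step by computing a Gr\"obner basis and the socle of an Artinian reduction. Both arguments take the whole set $\PF(H)$ as given.

The point of our proof is that the minors generate $I$ as soon as $I$ is contained in the ideal $(f_1,\ldots,f_n)$ of the first row. Indeed, replacing $f_i$ by $x_i$ then turns any relation into a relation of smaller degree, and the reverse replacement preserves the ideal of minors. The required inclusion holds because $S$ has only one monomial of degree $n\alpha$. The same monomial yields (c) and the implication $(1)\Rightarrow(3)$. Thus the equivalences and (a)--(c) need no outside result beyond the graded Nakayama lemma. The canonical module appears only because the statement of (d) involves it.

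The article is arranged as follows. Section 2 recalls almost symmetry. In Section 3 we study a directed graph attached to $\alpha$, and Section 4 contains the descent. Theorem \ref{main} is proved in Section 5, and Section 6 gives two examples.

\section{Pseudo-Frobenius numbers and almost symmetry}

The next observation is used repeatedly.

\begin{lem}\label{pos}
If $\beta\in\PF(H)$, then $\beta>0$ and $j\beta+M\subseteq M$ for all $j\ge0$.
\end{lem}

\begin{proof}
We have $\beta\ne0$, and $\rmf(H)>0$ because $1\notin H$. If $\beta<0$, then $\rmf(H)-\beta\in M$, which gives the contradiction $\rmf(H)\in\beta+M\subseteq H$. So $\beta>0$ and $\beta+M\subseteq M$. Now iterate.
\end{proof}

Let $\fkM$ be the graded maximal ideal of $R$. By \cite{GW}, the graded canonical module of $R$ is $\rmK_R=\sum_{\beta\in\PF(H)}Rt^{-\beta}$, and the $a$-invariant of $R$ is $\rmf(H)$. The standard canonical ideal of $H$ is the set
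$$K=\bigcup_{\beta\in\PF(H)}\bigl(\rmf(H)-\beta+H\bigr).$$
Thus $\rmK_R(-\rmf(H))$ is identified with the $k$-span of $\{t^z\mid z\in K\}$, which contains $R$.

\begin{defn}[\cite{BF, GTT}]
The semigroup $H$ is \emph{almost symmetric} if $M+K\subseteq M$. The ring $R$ is an \emph{almost Gorenstein graded ring} if there is a graded embedding $R\to\rmK_R(-\rmf(H))$ whose cokernel is killed by $\fkM$.
\end{defn}

\begin{prop}\label{AG}
If $\PF(H)=\{\alpha,2\alpha,\ldots,(n-1)\alpha\}$, then $H$ is almost symmetric and $R$ is an almost Gorenstein graded ring.
\end{prop}

\begin{proof}
Here $\rmf(H)=(n-1)\alpha$ and $K=\bigcup_{j=0}^{n-2}(j\alpha+H)$, so $M+K\subseteq M$ by Lemma \ref{pos}. Hence $\fkM$ kills the cokernel of the inclusion $R\subseteq\rmK_R(-\rmf(H))$.
\end{proof}

\section{The graph associated to a pseudo-Frobenius number}

In this section we assume that $\alpha\in\PF(H)$ and $(n-1)\alpha\notin H$. Then
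\begin{equation}\label{gaps}
r\alpha\notin H\qquad(1\le r\le n-1),
\end{equation}
since $r\alpha\in H$ would give $(n-1)\alpha\in(n-1-r)\alpha+M\subseteq M$ by Lemma \ref{pos}.

The following proof is the cycle argument from \cite[proof of Theorem 3.7]{Ki}, for which \eqref{gaps} is all that is needed here.

\begin{prop}\label{cycle}
The generators of $H$ can be numbered so that $a_i+\alpha=\ell_{i+1}a_{i+1}$ for all $i$, with integers $\ell_1,\ldots,\ell_n>0$.
\end{prop}

\begin{proof}
On the vertices $1,\ldots,n$, draw an arrow $i\to j$ when $a_i+\alpha-a_j\in H$. Since $a_i+\alpha\in M$, an arrow leaves every vertex, so there is a directed cycle. Adding the elements $a_i+\alpha-a_j$ along a cycle of length $r$ gives $r\alpha\in H$. By \eqref{gaps}, every cycle therefore has length $n$. Number the vertices so that $1\to2\to\cdots\to n\to1$. Any further arrow would close a shorter cycle. Hence $a_{i+1}$ is the only generator that can occur when $a_i+\alpha$ is written as a sum of generators.
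\end{proof}

With this numbering, put
$$f_i=x_{i+1}^{\ell_{i+1}},\qquad \fka=(f_1,\ldots,f_n),\qquad w=x_1^{\ell_1-1}\cdots x_n^{\ell_n-1}.$$
The monomials outside $\fka$ are exactly the divisors of $w$. Since $\deg f_i=a_i+\alpha$, we have $\deg w=n\alpha$. If a monomial $u$ is divisible by $f_i$, then $x_iu/f_i$ is a monomial of degree $\deg u-\alpha$. Consequently,
\begin{equation}\label{div}
\text{every monomial $u$ with $\deg u-\alpha\notin H$ divides $w$.}
\end{equation}
Related statements, under the hypothesis that $\PF(H)$ is an arithmetic progression, appear in \cite[Corollary 3.8]{Ki} and \cite[Lemmas 2.2 and 3.2]{KoM}.

\begin{prop}\label{box}
We have $I\subseteq\fka$ and $\PF(H)=\{\alpha,2\alpha,\ldots,(n-1)\alpha\}$.
\end{prop}

\begin{proof}
As $(n-1)\alpha\notin H$, a monomial of degree $n\alpha$ divides $w$ by \eqref{div}, and so equals $w$. Let $u\ne v$ be monomials of equal degree. If $u$ divided $w$, then $vw/u$ would be a second monomial of degree $n\alpha$. So $u\in\fka$, and likewise $v\in\fka$. This proves $I\subseteq\fka$.

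By \eqref{gaps} and Lemma \ref{pos}, the numbers $\alpha,\ldots,(n-1)\alpha$ lie in $\PF(H)$. Conversely, let $\beta\in\PF(H)$, and take the least $s\ge1$ with $\beta+s\alpha\in H$. A monomial $u$ of degree $\beta+s\alpha$ divides $w$ by \eqref{div}. If $u\ne w$, then Lemma \ref{pos} gives
$$(n-1)\alpha=\beta+\bigl((s-1)\alpha+\deg(w/u)\bigr)\in\beta+M\subseteq H,$$
which is false. Hence $u=w$ and $\beta=(n-s)\alpha$, where $1\le n-s\le n-1$ because $\beta>0$.
\end{proof}

\section{Descent for ideals of minors}

We now show that an inclusion as in Proposition \ref{box} already determines $I$. The map $\theta$ below expresses the known fact that substituting $f_i$ for $x_i$ carries the Koszul relations to the minors; compare \cite[Lemma 7.9]{GTT} and \cite[proof of Theorem 3.4]{KoM}. We construct it directly.

\begin{prop}\label{descent}
Let $\alpha>0$, and let $f_1,\ldots,f_n$ be monomials with $\deg f_i=a_i+\alpha$. If $I\subseteq(f_1,\ldots,f_n)$, then $I$ equals
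$$J=\rmI_2\begin{pmatrix} f_1&f_2&\cdots&f_n\\ x_1&x_2&\cdots&x_n\end{pmatrix}.$$
\end{prop}

\begin{proof}
The two terms of $x_jf_i-x_if_j$ have equal degree, so $J\subseteq I$.

For a monomial $u\ne1$, choose a variable $x_i$ dividing $u$, and let $\theta(u)\in S/J$ be the class of $f_iu/x_i$. The choice does not matter: if $x_j$ is another such variable, then
$$\frac{f_iu}{x_i}-\frac{f_ju}{x_j}=\frac{u}{x_ix_j}\,(x_jf_i-x_if_j)\in J.$$
Extend $\theta$ to a $k$-linear map $S_+\to S/J$. Then $\theta(x_ip)=f_ip+J$ for all $p\in S$. In particular, $\theta$ sends $p(x_jf_i-x_if_j)$ to the class of $p(f_jf_i-f_if_j)=0$. Thus $\theta(J)=0$.

Suppose that $I\ne J$, and take a homogeneous $g\in I\setminus J$ of least degree. By hypothesis, $g=\sum_if_ip_i$ with $p_i$ homogeneous of degree $\deg g-\deg f_i$. The element $g'=\sum_ix_ip_i$ is homogeneous of degree $\deg g-\alpha$, and it lies in $I$ because $t^\alpha\varphi(g')=\varphi(g)=0$. By minimality, $g'\in J$. But then $g+J=\theta(g')=0$, a contradiction.
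\end{proof}

\section{Proof of Theorem \ref{main}}

We use the graded Nakayama lemma in the following form: if $\fkb$ is an ideal of $S$ and $I\subseteq\fkb+S_+I$, then $I\subseteq\fkb$. We take $\fkb$ graded, so that this follows by considering a homogeneous element of $I\setminus\fkb$ of least degree.

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
$(2)\Rightarrow(1)$ and (a). The implication is trivial, and for (a) we argue as in \cite{GKMT}. The minor $x_i^{\ell_i+1}-x_{i-1}x_{i+1}^{\ell_{i+1}}$ shows that $(\ell_i+1)a_i\in H_i$. If $\ell>0$ and $\ell a_i\in H_i$, then $x_i^\ell-v\in I$ for a monomial $v\ne1$ in the other variables. Setting those variables to zero maps $I$ onto $(x_i^{\ell_i+1})$. Hence $\ell\ge\ell_i+1$.

\smallskip
$(1)\Rightarrow(3)$. Since the minors lie in $\Ker\varphi$, the quotient $\varphi(f_i)/t^{a_i}$ does not depend on $i$. By homogeneity it has the form $\lambda t^\alpha$, with $\lambda\in k$ and $\alpha\in\ZZ$. If it were a constant $c\in k$, then $f_i-cx_i\in I$ for all $i$, so that
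$$x_jf_i-x_if_j=x_j(f_i-cx_i)-x_i(f_j-cx_j)\in S_+I,$$
and Nakayama's lemma would give $I=0$. Therefore $\lambda\ne0$, $\alpha\ne0$, and $a_i+\alpha=\deg f_i\in M$ for all $i$.

Choose monomials $m_i$ of degree $a_i+\alpha$, and put $\fkb=(m_1,\ldots,m_n)$. As $f_i-\lambda m_i\in I$, we have
$$I\subseteq S_+\cdot(f_1,\ldots,f_n)\subseteq\fkb+S_+I,$$
whence $I\subseteq\fkb$. A monomial whose degree lies in $\alpha+M$ has the same degree as a monomial multiple of some $m_i$. The two are congruent modulo $I$, so every such monomial belongs to $\fkb$.

In particular, $\fkb$ contains a power of each of the $n$ variables. Since $\fkb$ is generated by $n$ monomials different from $1$, these must be $x_1^{e_1},\ldots,x_n^{e_n}$ in some order, with $e_i>0$. The monomial $x_1^{e_1-1}\cdots x_n^{e_n-1}$ lies outside $\fkb$ and has degree $\sum_i\deg m_i-\sum_ia_i=n\alpha$. Hence $n\alpha\notin\alpha+M$. As $\alpha\ne0$, this means that $(n-1)\alpha\notin H$. Then $\alpha\notin H$ as well, and so $\alpha\in\PF(H)$.

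\smallskip
$(3)\Rightarrow(2)$, (b), (c), and (d). Propositions \ref{cycle}, \ref{box}, and \ref{descent} give (2) and (c), and (d) follows from Proposition \ref{AG}. By (c), the only number satisfying (3) is $\min\PF(H)$. We saw above that $\deg f_i-a_i$ satisfies (3) for any $f_1,\ldots,f_n$ as in (1). This proves (b).
\end{proof}

\section{Examples}

The first example follows the proof through a concrete case. The second shows that $n-1$ cannot be lowered to $n-2$ in condition (3).

\begin{ex}
Let $H=\langle5,7,8,11\rangle$, whose gaps are $1,2,3,4,6,9$. The number $\alpha=3$ satisfies (3). Labelling the vertices by the generators, the graph is $7\to5\to8\to11\to7$. With $(a_1,a_2,a_3,a_4)=(7,5,8,11)$ we obtain $w=x_1x_2$, $\PF(H)=\{3,6,9\}$, and
$$I=\rmI_2\begin{pmatrix} x_2^2&x_3&x_4&x_1^2\\ x_1&x_2&x_3&x_4\end{pmatrix}.$$
Starting from the relation $x_3^3-x_1^2x_2^2$ of degree $24$, the descent gives $x_2x_3^2-x_1^3$ in degree $21$, and then the minor $x_2^2x_3-x_1x_4$ in degree $18$.
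\end{ex}

\begin{ex}
Let $H=\langle5,6,7,9\rangle$, so that $n=4$ and $\PF(H)=\{4,8\}$. For $\alpha=4$ we have $(n-2)\alpha\notin H$. However, the graph contains the cycle $5\to9\to6\to5$ of length three, so $3\alpha\in H$. Since $3\cdot8\in H$ too, none of the conditions of Theorem \ref{main} holds.
\end{ex}

\end{document}
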